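\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse-square singularities]{Periodic Schr\"odinger operators with
large inverse-square singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic Schr\"odinger operators on $\R^d$, $d\geq3$, with inverse-square
point singularities are studied. The spectrum is shown to be purely
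absolutely continuous for all coupling constants above the Hardy threshold,
however large. Point dipoles of arbitrary orientations and a background in
$L^{d/2}$ are allowed. Earlier results in the scale-critical classes
required the singularities to be small. Uniqueness in the inverse boundary
value problem is obtained for the same singularities.
\end{abstract}

\maketitle

\section{Introduction}

This paper removes a smallness condition from the theory of periodic
Schr\"odinger operators $-\Delta+V$ on $\R^d$, $d\geq3$. The potentials have
finitely many singular points in each cell. Near such a point, placed at the
origin, a typical example is
\be\label{eq:example}
 V(x)=\frac{c}{|x|^2}+\frac{b\cdot x}{|x|^3}+U(x),
 \qquad c\in\R,\quad b\in\R^d,\quad U\in L^{d/2}.
\ee
The singular terms are assumed to lie above the threshold in Hardy's
inequality. For $b=0$ this means $c>-(d-2)^2/4$. The results are as follows.
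\begin{enumerate}
\item Theorem~\ref{thm:ac} states that the spectrum is purely absolutely
 continuous if each singular term is analytic in the angle and symmetric
 about some axis. This covers \eqref{eq:example}. The lattice, the positions
 and the axes are arbitrary.
\item Theorem~\ref{thm:generic} treats singular terms with any bounded
 angular dependence, outside a discrete set of coupling constants which does
 not depend on $U$.
\item Theorem~\ref{thm:calderon} states that a potential on a bounded domain
 with singularities as in (1) is determined by its Dirichlet-to-Neumann map.
\end{enumerate}
Both (1) and (3) rest on Theorem~\ref{thm:axis}, a Liouville theorem. It
says that the equation with a single axial singularity has no nonzero
solution of locally finite energy which is $o(e^{-x_d})$ at infinity, where
$x_d$ is the coordinate along the axis.

Absolute continuity goes back to Thomas \cite{thomas}, who treated
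$V\in L^2_{\rm loc}(\R^3)$ by sending the quasi-momentum to complex
infinity. See \cite{bs}, \cite{kuchment} for surveys. Shen \cite{shen1}
reached the optimal Lebesgue class $L^{d/2}_{\rm loc}$. The singular terms in
\eqref{eq:example} lie just outside this class, and outside the Kato class.
They do belong to weak $L^{d/2}$ and to the critical Morrey classes. There
the theorems of Shen \cite{shen1}, \cite{shen2} and Danilov \cite{danilov}
apply, but only if $|c|$ and $|b|$ are small. A different method, due to
Friedlander \cite{friedlander}, needs a mirror symmetry of the whole
operator. Large inverse-square singularities have been studied in
\cite{fmt}, and periodic ones in \cite{hlnu}. To my knowledge it was open
whether a periodic array of them can have an eigenvalue, even for $b=0$.

The difficulty is that $|x|^{-2}$ scales like the Laplacian, so it does not
become negligible at complex infinity. I show that its effect concentrates
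at the singular points, and then solve the resulting scale-invariant problem
without perturbation theory.

The inverse problem has a parallel history. Uniqueness is due to Sylvester
and Uhlmann \cite{su} for smooth potentials and to Lavine and Nachman for
$L^{d/2}$, see \cite{dks}. Chanillo \cite{chanillo} allowed scale-critical
potentials of small norm.

I do not settle every inverse-square singularity. The exceptional couplings
in (2), and the couplings at and below the Hardy threshold, remain open. They
are the subject of Questions~\ref{q:profile} and \ref{q:super}.

\section{Periodic operators with inverse-square singularities}
\label{sec:setup}

Here the operators are defined and Thomas' criterion is recalled.
Throughout, $d\geq3$, $q=2d/(d-2)$, and $B_R$ is the ball of radius $R$
about the origin. The Fourier transform is unitary.

\subsection{Profiles}

A {\em profile} is a real function $a\in L^\infty(\Sp^{d-1})$. We write
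\[
 W_a(x)=|x|^{-2}a(x/|x|).
\]

\begin{definition}
A profile $a$ is subcritical if the lowest eigenvalue of
$-\Delta_{\Sp^{d-1}}+a$ is larger than $-(d-2)^2/4$. It is axial if it is
real-analytic and $a(\theta)$ depends only on $\omega_0\cdot\theta$ for some
unit vector $\omega_0$, called its axis.
\end{definition}

The profile $c+b\cdot\theta$ of \eqref{eq:example} is axial. Every
nonnegative profile is subcritical.

If $a$ is subcritical, so is $(1+\varepsilon)a$ for some $\varepsilon>0$.
The radial Hardy inequality then gives $-\Delta+(1+\varepsilon)W_a\geq0$.
Hence, with $c_a=\varepsilon/(1+\varepsilon)$,
\be\label{eq:coercive}
 \int|\nabla u|^2+W_a|u|^2\geq c_a\int|\nabla u|^2,\qquad u\in H^1(\R^d).
\ee

\subsection{The operator}

Let $\Lambda\subset\R^d$ be a lattice with fundamental cell $Q$, and let
$x_1,\dots,x_N$ be distinct modulo $\Lambda$. Choose $\delta>0$ so that the
closed balls of radius $\delta$ about the points $x_j+\lambda$,
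$\lambda\in\Lambda$, are disjoint. We say that $V$ is a {\em periodic
potential with profiles $a_1,\dots,a_N$} if
\be\label{eq:V}
 V=V_0+U,\qquad
 V_0(x)=\sum_{j=1}^N\sum_{\lambda\in\Lambda}
 (1_{B_\delta}W_{a_j})(x-x_j-\lambda),
\ee
where $U$ is real, $\Lambda$-periodic and in $L^{d/2}(Q)$. This notion does
not depend on $\delta$.

Suppose that the profiles are subcritical. Take smooth periodic functions
with $\eta_0^2+\eta_1^2=1$, where $\eta_1$ is supported in the balls and
equals one near their centers. Apply the IMS localization formula, and use
\eqref{eq:coercive} in each ball. Since $U$ is infinitesimally form bounded,
we obtain
\be\label{eq:garding}
 \int|\nabla u|^2+V|u|^2\geq c\int|\nabla u|^2-C\int|u|^2
\ee
with $c>0$, both on $\R^d$ and on $\R^d/\Lambda$. By Hardy's inequality the
form is also bounded on $H^1$. It is therefore closed on $H^1(\R^d)$, and
$H=-\Delta+V$ denotes the associated self-adjoint operator.

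\subsection{Complex quasi-momenta}

For $k\in\C^d$ let $H(k)$ be the operator of the form
\be\label{eq:fiber}
 \int_Q(\nabla+ik)u\cdot(\nabla-ik)\bar v+Vu\bar v,
 \qquad u,v\in H^1(\R^d/\Lambda).
\ee
By \eqref{eq:garding} this is an entire family of type (B) with compact
resolvents. The operator $H$ is unitarily equivalent to the direct integral
of the $H(k)$ over a real Brillouin zone.

\begin{proposition}[Thomas' criterion]\label{prop:thomas}
Suppose that for each $E\in\R$ there is $k\in\C^d$ such that $E$ is not an
eigenvalue of $H(k)$. Then $H$ has purely absolutely continuous spectrum.
\end{proposition}

\begin{proof}
This is standard, see \cite{bs}, \cite{kuchment}. The direct integral of a
real-analytic self-adjoint family with compact resolvents has no singular
continuous spectrum \cite{fs}. An eigenvalue $E$ of $H$ is an eigenvalue of
$H(k)$ for a set of real $k$ of positive measure. The set of $k\in\C^d$ with
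$E\in\sigma(H(k))$ is locally the zero set of a holomorphic function, so it
would be all of $\C^d$.
\end{proof}

\section{The model operator}
\label{sec:model}

This section concerns a single singularity in the whole space. Fix a unit
vector $\omega$. For $\tau>0$ put
\[
 L_\tau=e^{\tau\omega\cdot x}(-\Delta)e^{-\tau\omega\cdot x}
 =-\Delta+2\tau\omega\cdot\nabla-\tau^2 .
\]
Its symbol satisfies
\be\label{eq:symbol}
 p_\tau(\xi)=|\xi|^2-\tau^2+2i\tau\omega\cdot\xi,\qquad
 |p_\tau(\xi)|\leq|\xi|^2+\tau^2 .
\ee
We abbreviate $L=L_1$ and $p=p_1$.

\subsection{The function space}

Following Haberman and Tataru \cite{ht}, let $X$ be the space of tempered
distributions $f$ whose Fourier transform is a function with
\[
 \|f\|_X^2=\int|p(\xi)|\,|\hat f(\xi)|^2\,d\xi<\infty .
\]
The function $1/|p|$ is locally integrable, since $p$ vanishes simply on a
sphere of codimension two. Thus $X$ is a Hilbert space. We have
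$\|f\|_X\leq\|f\|_{H^1}$, the space $C_c^\infty$ is dense in $X$, and $L$ is
an isometry from $X$ to its antidual $X^*$. The $L^q$ bound in the next lemma
is due to Haberman \cite{haberman}, whose argument we follow.

\begin{lemma}\label{lem:X}
For $f\in X$ and $R\geq1$,
\begin{gather}
 \|f\|_{H^1(B_R)}\leq C_R\|f\|_X,\qquad
 \|f\|_{L^q}+\||x|^{-1}f\|_{L^2}\leq C\|f\|_X,\label{eq:embed}\\
 \||x|^{-1}f\|_{L^2(|x|>R)}\leq CR^{-1/(d+1)}\|f\|_X.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Take $\omega=e_d$ and $\|f\|_X=1$. Write $f=f_*+\sum_\lambda f_\lambda$ with
$\lambda=\frac14,\frac18,\dots$, by restricting $\hat f$ to the sets
$\{|p|>\frac14\}$ and $\{\lambda/2<|p|\leq\lambda\}$. On the first set
$1+|\xi|^2\leq9|p|$, so $\|f_*\|_{H^1}\leq3$. By Cauchy--Schwarz, the Fourier
transform of $f-f_*$ is bounded in $L^1$, and it is supported in $B_2$. Hence
$f-f_*$ and its gradient are bounded. This gives the local $H^1$ bound.

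On the support of $\hat f_\lambda$ we have $|\xi_d|\leq\lambda$ and
$||\xi'|-1|\leq2\lambda$, where $\xi=(\xi',\xi_d)$. The Stein--Tomas theorem
\cite{stein} states that the Fourier extension operator is bounded from
$L^2(\Sp^{d-2})$ to $L^q(\R^{d-1})$. Integrating it over the radii $|\xi'|$
gives
\[
 \|f_\lambda(\cdot,x_d)\|_{L^q(\R^{d-1})}
 \leq C\lambda^{1/2}\|f_\lambda(\cdot,x_d)\|_{L^2(\R^{d-1})}.
\]
Bernstein's inequality in $x_d$ contributes a further factor
$\lambda^{1/2-1/q}=\lambda^{1/d}$. Therefore
\[
 \|f_\lambda\|_{L^2}\leq C\lambda^{-1/2},\qquad
 \|f_\lambda\|_{L^q}\leq C\lambda^{1/d}.
\]
Let $\frac1s=\frac12-\frac1{d+1}$. Interpolation yields
$\|f_\lambda\|_{L^s}\leq C\lambda^{1/(2d+2)}$. Summing over $\lambda$, and
using Sobolev's inequality for $f_*$, we find
$\|f\|_{L^q}+\|f\|_{L^s}\leq C$.

The norm of $|x|^{-1}$ in $L^{d+1}(|x|>R)$ is $CR^{-1/(d+1)}$, so H\"older's
inequality gives \eqref{eq:tail}. On $B_1$ we use Hardy's inequality and the
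local $H^1$ bound.
\end{proof}

In particular, $L+W_a:X\to X^*$ is bounded for every profile $a$.

\subsection{Compactness}

Multiplication by $|x|^{-1}$ is not compact from $X$ to $L^2$. It does act
compactly on approximate solutions.

\begin{lemma}\label{lem:compact}
Let $a$ be subcritical. Suppose that $f_n\to0$ weakly in $X$ and that
$(L+W_a)f_n\to0$ in $H^{-1}(B_R)$ for every $R$. Then
$\||x|^{-1}f_n\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
For real $\chi\in C_c^\infty$, integration by parts gives
\begin{multline*}
 \int|\nabla(\chi f_n)|^2+W_a|\chi f_n|^2\\
 =\re\langle(L+W_a)f_n,\chi^2f_n\rangle
 +\int\big(|\nabla\chi|^2+\omega\cdot\nabla(\chi^2)+\chi^2\big)|f_n|^2 .
\end{multline*}
The $f_n$ are bounded in $H^1_{\rm loc}$, and they tend to zero in
$L^2_{\rm loc}$ by Rellich's theorem. So the right side tends to zero. By
\eqref{eq:coercive} and Hardy's inequality, $|x|^{-1}\chi f_n\to0$ in $L^2$.
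The claim now follows from \eqref{eq:tail}.
\end{proof}

\subsection{Regular directions}

\begin{definition}
The unit vector $\omega$ is regular for the profile $a$ if $f=0$ is the only
solution $f\in X$ of $(L+W_a)f=0$.
\end{definition}

\begin{lemma}\label{lem:analytic}
Fix $\omega$.
\begin{enumerate}
\item The subcritical profiles for which $\omega$ is regular form an open set
 in $L^\infty(\Sp^{d-1};\R)$.
\item Let $t\mapsto a_t\in L^\infty(\Sp^{d-1};\R)$ be real-analytic on an
 open interval $I$, with all $a_t$ subcritical. If $\omega$ is regular for
 one $a_t$, then it is regular for all $t$ outside a set without accumulation
 points in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be subcritical and $T_a=L+W_a:X\to X^*$. Suppose that $f_n\to0$
weakly and $T_af_n\to0$. Lemma~\ref{lem:compact} and \eqref{eq:embed} give
$W_af_n\to0$ in $X^*$. Hence $\|f_n\|_X=\|Lf_n\|_{X^*}\to0$. By Weyl's
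criterion, zero is not in the essential spectrum of the self-adjoint operator
$A_a=T_a^*T_a$ on $X$. Thus $\omega$ is regular exactly when $A_a$ is
invertible. Since $A_a$ is a continuous quadratic function of $a$, this
proves (1).

For (2), fix $t_0$ and take the Schur complement of $A_{a_t}$ onto the
finite-dimensional space $\ker A_{a_{t_0}}$. Near $t_0$, the non-regular
parameters are the zeros of its determinant, which is real-analytic. Their
set of accumulation points is therefore open and closed in $I$. By (1) it is
not all of $I$, so it is empty.
\end{proof}

\section{A Liouville theorem for axial profiles}
\label{sec:liouville}

The size of the singularity has so far played no role. The next theorem is
the step which replaces the smallness assumption.

\begin{theorem}\label{thm:axis}
Let $a$ be subcritical and axial, with axis $e_d$. Suppose that
$u\in H^1_{\rm loc}(\R^d)$ solves $(-\Delta+W_a)u=0$ and that
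$e^{x_d}u(x)\to0$ as $|x|\to\infty$. Then $u=0$.
\end{theorem}

Decay cannot be weakened to boundedness, as $a=0$ and $u=e^{ix_1-x_d}$ show.
We will use the theorem in the following form.

\begin{corollary}\label{cor:dense}
The regular directions of a subcritical axial profile form an open dense
subset of $\Sp^{d-1}$.
\end{corollary}

The proof of the theorem has two steps. The first is a uniqueness theorem for
power series whose exponents are close to the integers. In the second, the
transversal derivatives of $u$ on the axis are shown to be series of this
kind.

\subsection{Series with almost integer exponents}

The argument below belongs to the circle of ideas around the theorems of
Carlson and Fuchs, see \cite{boas}.

\begin{proposition}\label{prop:muntz}
Let $\lambda_0<\lambda_1<\dots$ be real numbers with $\lambda_n=n+O(1/n)$.
Let $|b_n|\leq C(1+n)^A/n!$ for some integer $A\geq0$, and put
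\[
 g(t)=\sum_{n=0}^\infty b_nt^{\lambda_n},\qquad t>0 .
\]
If $e^tg(t)\to0$ as $t\to\infty$, then all $b_n$ vanish.
\end{proposition}

\begin{proof}
We write $s=x+iy$. The Mellin transform $M(s)=\int_0^\infty g(t)t^{s-1}dt$
converges for $x>-\lambda_0$. For every $T\geq1$,
\be\label{eq:mellin}
 M(s)=\sum_{n=0}^\infty\frac{b_nT^{s+\lambda_n}}{s+\lambda_n}
 +\int_T^\infty g(t)t^{s-1}\,dt .
\ee
So $M$ is meromorphic in $\C$. Its poles are at most simple and lie among the
$-\lambda_n$, where the residue is $b_n$. It suffices to prove $M=0$.

Define
\[
 P(s)=\prod_{n=0}^\infty\frac{s+\lambda_n}{s+n},\qquad
 F(s)=\frac{M(s)P(s)}{\Gamma(s)} .
\]
Let $D$ be the set of $s$ at distance at least $\frac14$ from
$\{0,-1,-2,\dots\}$. The sequence $\lambda_n-n$ is square summable. By
Cauchy--Schwarz, $\sum_n|\lambda_n-n|/|s+n|$ is bounded on $D$. Hence the
product converges and is bounded on $D$. The function $P/\Gamma$ is entire,
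with simple zeros exactly at the $-\lambda_n$. Thus $F$ is entire, and we
have to show $F=0$.

{\em Bounds near the positive axis.} Let $x\geq\max(1,1-\lambda_0)$. The
hypothesis on $g$ gives $|M(s)|\leq C\Gamma(x)$, and $M(x)=o(\Gamma(x))$ as
$x\to\infty$. Moreover
\[
 \frac{\Gamma(x)^2}{|\Gamma(s)|^2}
 =\prod_{n=0}^\infty\Big(1+\frac{y^2}{(x+n)^2}\Big)\leq e^{2y^2/x}.
\]
Therefore, for these $x$,
\be\label{eq:right}
 |F(s)|\leq Ce^{y^2/x},\qquad\text{and}\qquad\lim_{x\to+\infty}F(x)=0 .
\ee

{\em A global bound.} Let $s\in D$ with $R=|s|$ large. Then
$|s+\lambda_n|\geq\frac18$ for all $n$. Take $T=R$ in \eqref{eq:mellin}. We
have $\sum|b_n|R^{\lambda_n}\leq CR^{A'}e^R$ for some $A'$. Since $x\leq R$,
we also have $\int_R^\infty e^{-t}t^{x-1}dt\leq R^xe^{-R}$. Hence
$|M(s)|\leq CR^{A'+x}e^R$. Stirling's formula, combined with the reflection
formula for $x<0$, gives
\[
 |1/\Gamma(s)|\leq CR^{1/2-x}e^{x+\pi|y|}.
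\]
So there is an integer $B\geq0$ with
\be\label{eq:global}
 |F(s)|\leq C(1+|s|)^Be^{|s|+x+\pi|y|}.
\ee
The maximum principle on the omitted discs extends \eqref{eq:global} to all
of $\C$. In particular, $F$ has exponential type and is $O((1+|s|)^B)$ on the
negative axis.

{\em Conclusion.} For $0<\alpha<\pi/4$ consider
$F(s)e^{is\tan\alpha}(s+i)^{-B}$ in the sector $\alpha\leq\arg s\leq\pi$. On
the ray $\arg s=\alpha$ we have $y^2/x=y\tan\alpha$. By \eqref{eq:right} and
\eqref{eq:global}, the function is bounded on both boundary rays by a
constant independent of $\alpha$. The opening is less than $\pi$, so the
Phragm\'en--Lindel\"of principle gives the same bound in the sector.

Letting $\alpha\to0$, we obtain $|F(s)|\leq C|s+i|^B$ in the upper
half-plane. The lower half-plane is treated in the same way. Hence $F$ is a
polynomial, and it vanishes by \eqref{eq:right}.
\end{proof}

\subsection{Separation of variables}

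Write $x=(x',x_d)$. Choose real homogeneous harmonic polynomials on
$\R^{d-1}$ whose restrictions form an orthonormal basis of $L^2(\Sp^{d-2})$.
Let $Y$ be one of them, of degree $m$. For $G$ smooth near the point $(0,t)$
define
\be\label{eq:axisfun}
 \ell_YG(t)=\lim_{\rho\downarrow0}\rho^{-m}
 \int_{\Sp^{d-2}}G(\rho\nu,t)Y(\nu)\,d\nu .
\ee
The function $Y$ is orthogonal to all polynomials of degree less than $m$. By
Taylor's formula, the limit exists and is a fixed linear combination of the
derivatives $\partial_{x'}^\beta G(0,t)$ with $|\beta|=m$.

Write points of $\Sp^{d-1}$ as $\theta=(\nu\sin\vartheta,\cos\vartheta)$. Let
$\mathcal H_Y\subset L^2(\Sp^{d-1})$ consist of the functions
$Y(\nu)(\sin\vartheta)^mh(\vartheta)$. These subspaces decompose
$L^2(\Sp^{d-1})$ orthogonally. They reduce $-\Delta_{\Sp^{d-1}}+a$ when $a$
is as in Theorem~\ref{thm:axis}. Let $\mu_0\leq\mu_1\leq\dots$ be the
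eigenvalues on $\mathcal H_Y$, with real orthonormal eigenfunctions $\Phi_n$.
Put
\[
 \sigma_n=-\tfrac{d-2}2+\sqrt{\mu_n+\tfrac{(d-2)^2}4},\qquad
 G_n(x)=|x|^{\sigma_n}\Phi_n(x/|x|).
\]
The square root is positive because $a$ is subcritical.

\begin{lemma}\label{lem:sphere}
The $\sigma_n$ are strictly increasing, and $\sigma_n=m+n+O(1/n)$. For $t>0$,
\[
 \ell_YG_n(t)=\beta_nt^{\sigma_n-m},\qquad0<|\beta_n|\leq C(1+n)^A,
\]
with $C$ and $A$ independent of $n$.
\end{lemma}

\begin{proof}
For $a=0$ the eigenvalues on $\mathcal H_Y$ are the simple eigenvalues
$(m+n)(m+n+d-2)$, $n\geq0$. By the min-max principle, $\mu_n$ differs from
this number by at most $\|a\|_\infty$. This gives the asymptotics of
$\sigma_n$.

By elliptic regularity the $\Phi_n$ are smooth, and each of their $C^k$ norms
grows at most polynomially in $n$. The same is then true of
$\beta_n=\ell_YG_n(1)$. Write $\Phi_n=Y(\nu)(\sin\vartheta)^mh(\vartheta)$.
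Then \eqref{eq:axisfun} shows that $h(0+)$ exists and equals $\beta_n$, and
that $\ell_YG_n(t)=\beta_nt^{\sigma_n-m}$.

The eigenvalue equation reads
\[
 (wh')'=wvh,\qquad w=(\sin\vartheta)^{2m+d-2},\qquad v=a+m(m+d-2)-\mu_n .
\]
It follows that $wh'$ has a limit at $0$. This limit is zero, because $h$ is
bounded near $0$ and $1/w$ is not integrable there. Therefore
\[
 h(\vartheta)=\beta_n+\int_0^\vartheta\frac1{w(s)}
 \int_0^sw(r)v(r)h(r)\,dr\,ds .
\]
If $\beta_n=0$, this gives
$\sup_{(0,\vartheta)}|h|\leq C\vartheta^2\sup_{(0,\vartheta)}|h|$ for small
$\vartheta$. Then $h$ vanishes near $0$, and hence everywhere. So
$\beta_n\neq0$. The same argument shows that $h\mapsto h(0+)$ is injective on
each eigenspace. Thus the eigenvalues are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
The function $f=e^{x_d}u$ solves $(L+W_a)f=0$ with $\omega=e_d$. In
$|x|\geq1$ the coefficients are smooth with bounded derivatives. Since $f$
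tends to zero at infinity, interior estimates show that all its derivatives
do. In particular
\be\label{eq:axisdecay}
 |u(x)|\leq Ce^{|x|}\ \text{ for }|x|\geq1,\qquad
 e^t\ell_Yu(t)=\ell_Yf(t)\to0\ \text{ as }t\to\infty .
\ee

Fix $Y$. The coefficient $u_n(r)=\int u(r\theta)\Phi_n(\theta)d\theta$ solves
\[
 r^2u_n''+(d-1)ru_n'=\mu_nu_n .
\]
It is a linear combination of $r^{\sigma_n}$ and $r^{2-d-\sigma_n}$. The
second term is absent, because $|x|^{-1}u\in L^2(B_1)$ and
$\sigma_n>-(d-2)/2$. Thus $u_n(r)=c_nr^{\sigma_n}$. Taking $r=n$ and using
\eqref{eq:axisdecay}, we get
\[
 |c_n|\leq Ce^nn^{-\sigma_n}\leq C'\sqrt n/n!,\qquad n\geq1 .
\]
So the $\mathcal H_Y$ component of $u$ is $\sum c_nG_n$, and this series
converges with all derivatives, locally uniformly away from the origin. The
other components do not contribute to \eqref{eq:axisfun}. Hence
\[
 \ell_Yu(t)=\sum_{n=0}^\infty c_n\beta_nt^{\sigma_n-m}.
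\]
By Lemma~\ref{lem:sphere} and \eqref{eq:axisdecay},
Proposition~\ref{prop:muntz} applies with $\lambda_n=\sigma_n-m$. It gives
$c_n\beta_n=0$, so $c_n=0$ for all $n$. As $Y$ was arbitrary, $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let the axis be $e_d$. If $\omega=e_d$ and $f\in X$ solves $(L+W_a)f=0$, then
$f\in H^1_{\rm loc}\cap L^q$ by Lemma~\ref{lem:X}. Interior estimates give
$f(x)\to0$ at infinity. Theorem~\ref{thm:axis}, applied to $e^{-x_d}f$, shows
that $e_d$ is regular.

For a rotation $O$, the direction $Oe_d$ is regular for $a$ exactly when
$e_d$ is regular for $a\circ O$. Openness thus follows from
Lemma~\ref{lem:analytic}(1). For a one-parameter group of rotations $O_t$,
the map $t\mapsto a\circ O_t$ is real-analytic into $L^\infty$, since $a$ is
real-analytic on a compact manifold. By Lemma~\ref{lem:analytic}(2), $O_te_d$
is regular for all $t$ outside a discrete set. Every unit vector lies on such
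a curve, which proves density.
\end{proof}

\section{Invertibility at large imaginary quasi-momentum}
\label{sec:torus}

We now pass from one singularity to a periodic array. Let $V$ be as in
\eqref{eq:V}, with subcritical profiles. Fix $\gamma\in\Lambda\setminus\{0\}$
and put
\[
 \omega=\gamma/|\gamma|,\qquad\kappa=\pi\gamma/|\gamma|^2 .
\]
Let $H^1_\kappa$ be the space of $\psi\in H^1_{\rm loc}(\R^d)$ with
$\psi(x+\lambda)=e^{i\kappa\cdot\lambda}\psi(x)$ for $\lambda\in\Lambda$.
Such a function has an expansion $\psi=\sum c_\xi e^{i\xi\cdot x}$ over
$\xi\in\kappa+\Lambda^*$, where
$\Lambda^*=\{\xi:\xi\cdot\Lambda\subset2\pi\Z\}$. For these $\xi$ the number
$\xi\cdot\gamma$ is an odd multiple of $\pi$. As in \cite{thomas}, this gives
\be\label{eq:gap}
 |p_\tau(\xi)|\geq2\pi\tau/|\gamma|,\qquad\xi\in\kappa+\Lambda^* .
\ee
For $\tau\geq1$ and $\psi,\varphi\in H^1_\kappa$ define
\begin{align*}
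 \|\psi\|_\tau^2&=|Q|\sum_\xi|p_\tau(\xi)|\,|c_\xi|^2,\\
 \mathcal B_\tau(\psi,\varphi)&=\int_Q\nabla\psi\cdot\nabla\bar\varphi
 +(2\tau\omega\cdot\nabla\psi-\tau^2\psi+V\psi)\bar\varphi .
\end{align*}
For fixed $\tau$, this norm is equivalent to that of $H^1(Q)$.

\begin{theorem}\label{thm:torus}
Suppose that $\omega$ is regular for $a_1,\dots,a_N$. Then there are $C$ and
$\tau_0$ with the following property. For $\tau\geq\tau_0$ and every bounded
antilinear functional $F$ on $H^1_\kappa$, there is exactly one
$\psi\in H^1_\kappa$ with $\mathcal B_\tau(\psi,\cdot)=F$, and
\be\label{eq:main}
 \|\psi\|_\tau\leq C\sup_{\|\varphi\|_\tau\leq1}|F(\varphi)| .
\ee
\end{theorem}

The proof needs a comparison of $\|\cdot\|_\tau$ with the norm of $X$. It is
a periodic version of the localization estimates in \cite{ht}.

\begin{lemma}\label{lem:local}
Let $\chi\in C_c^\infty(\R^d)$, $z\in\R^d$, $\tau\geq1$ and
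$\psi\in H^1_\kappa$. Then
\be\label{eq:blowup}
 f(y)=\tau^{1-d/2}(\chi\psi)(z+y/\tau)
\ee
satisfies $\|f\|_X\leq C_\chi\|\psi\|_\tau$. For every bounded open set $K$,
\be\label{eq:torusembed}
 \tau^{1/2}\|\psi\|_{L^2(K)}+\|\psi\|_{L^q(K)}
 +\||x-z|^{-1}\psi\|_{L^2(K)}\leq C_K\|\psi\|_\tau .
\ee
\end{lemma}

\begin{proof}
By scaling, $\|f\|_X^2=\int|p_\tau|\,|\widehat{\chi\psi}|^2$. Let
$\xi\in\kappa+\Lambda^*$. From $|\xi|\leq\tau+|p_\tau(\xi)|/\tau$ and
\eqref{eq:gap} we get $1+\tau+|\xi|\leq C|p_\tau(\xi)|$. Consequently
\[
 |p_\tau(\xi+\eta)|\leq|p_\tau(\xi)|+2(|\xi|+\tau)|\eta|+|\eta|^2
 \leq C(1+|\eta|)^2|p_\tau(\xi)| .
\]
With the rapidly decreasing function $J(\eta)=(1+|\eta|)|\hat\chi(\eta)|$,
this gives
\[
 |p_\tau(\eta)|^{1/2}|\widehat{\chi\psi}(\eta)|
 \leq C\sum_\xi J(\eta-\xi)\,|p_\tau(\xi)|^{1/2}|c_\xi| .
\]
The first claim follows by Cauchy--Schwarz and integration in $\eta$.

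The first term of \eqref{eq:torusembed} is controlled by \eqref{eq:gap}. For
the other two, take $\chi=1$ on $K$ and use \eqref{eq:embed}. Both norms are
invariant under the scaling \eqref{eq:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By \eqref{eq:garding}, the form $\mathcal B_\tau$ becomes coercive after a
large multiple of the $L^2(Q)$ inner product is added. So it defines a
Fredholm operator of index zero. It suffices to prove \eqref{eq:main} as an a
priori estimate.

If this fails, there are $\tau_n\to\infty$ and $\psi_n$ with
$\|\psi_n\|_{\tau_n}=1$ such that
\be\label{eq:almost}
 |\mathcal B_{\tau_n}(\psi_n,\varphi)|\leq o(1)\|\varphi\|_{\tau_n}
\ee
uniformly in $\varphi$. Split $U$ into a bounded function and one of
$L^{d/2}(Q)$ norm at most $\varepsilon$. Then \eqref{eq:torusembed} gives
\[
 \int_Q|U\psi\bar\varphi|\leq(C\varepsilon+C_\varepsilon/\tau)
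 \|\psi\|_\tau\|\varphi\|_\tau .
\]
Hence \eqref{eq:almost} remains true with $V_0$ in place of $V$, and we may
assume $U=0$.

Fix $j$, and choose $\chi\in C_c^\infty$ equal to one on $x_j+B_\delta$.
Define $f_n$ by \eqref{eq:blowup} with $z=x_j$, $\tau=\tau_n$ and
$\psi=\psi_n$. This sequence is bounded in $X$. Let $g\in C_c^\infty(B_R)$
and $\tau_n>R/\delta$. The function $\tau_n^{d/2-1}g(\tau_n(x-x_j))$ is
supported in $x_j+B_\delta$. Let $\varphi_n\in H^1_\kappa$ be its
quasi-periodic extension. By \eqref{eq:symbol} and a change of variables,
\[
 \|\varphi_n\|_{\tau_n}\leq\|g\|_{H^1},\qquad
 \mathcal B_{\tau_n}(\psi_n,\varphi_n)=\langle(L+W_{a_j})f_n,g\rangle .
\]
Thus $(L+W_{a_j})f_n\to0$ in $H^{-1}(B_R)$ for every $R$.

Every weak limit point of $f_n$ in $X$ therefore solves $(L+W_{a_j})f=0$.
Since $\omega$ is regular, $f_n\to0$ weakly. Lemma~\ref{lem:compact} now
gives, after scaling back,
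\[
 \||x-x_j|^{-1}\psi_n\|_{L^2(x_j+B_\delta)}\to0 .
\]
This holds for every $j$. Together with \eqref{eq:torusembed} it implies
\[
 \int_Q|V_0\psi_n\bar\varphi|\leq o(1)\|\varphi\|_{\tau_n}.
\]

Finally, let $\varphi$ be obtained from $\psi_n$ by multiplying its Fourier
coefficients by $p_{\tau_n}/|p_{\tau_n}|$. Then $\|\varphi\|_{\tau_n}=1$, and
the part of $\mathcal B_{\tau_n}(\psi_n,\varphi)$ not containing the
potential equals $\|\psi_n\|_{\tau_n}^2=1$. So
$\mathcal B_{\tau_n}(\psi_n,\varphi)\to1$, which contradicts
\eqref{eq:almost}.
\end{proof}

\section{The spectrum of the periodic operator}
\label{sec:spectrum}

We can now prove the main result.

\begin{theorem}\label{thm:ac}
Let $d\geq3$, and let $V$ be a periodic potential whose profiles
$a_1,\dots,a_N$ are subcritical and axial. Then $-\Delta+V$ has purely
absolutely continuous spectrum.

In particular, this holds for singularities $c_j|x-x_j|^{-2}$ with arbitrary
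$c_j>-(d-2)^2/4$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:dense}, the directions which are regular for all $a_j$
form an open dense set. The directions of lattice vectors are dense in
$\Sp^{d-1}$. So some $\omega=\gamma/|\gamma|$ with
$\gamma\in\Lambda\setminus\{0\}$ is regular for all $a_j$.

Let $E\in\R$. The potential $V-E$ has the same profiles as $V$. For
$k=\kappa+i\tau\omega$, the substitution $\psi=e^{i\kappa\cdot x}u$,
$\varphi=e^{i\kappa\cdot x}v$ turns \eqref{eq:fiber} into
$\mathcal B_\tau(\psi,\varphi)$. Theorem~\ref{thm:torus}, applied to $V-E$,
shows that $H(k)-E$ is injective for large $\tau$.
Proposition~\ref{prop:thomas} completes the proof.
\end{proof}

For profiles without symmetry I only obtain a weaker statement. Analytic
dependence on a parameter is a familiar way to exclude eigenvalues for most
parameter values, see for example \cite{generic}. What is gained here is that
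one exceptional set serves for all backgrounds and all positions.

\begin{theorem}\label{thm:generic}
Let $a_1,\dots,a_N$ be arbitrary profiles. Let $I$ be the open interval of
those $t\in\R$ for which all $ta_j$ are subcritical. There is a set
$S\subset I$ without accumulation points in $I$, depending only on $\Lambda$
and the $a_j$, such that for $t\in I\setminus S$ every $\Lambda$-periodic
potential with profiles $ta_1,\dots,ta_N$ gives purely absolutely continuous
spectrum.
\end{theorem}

\begin{proof}
The set $I$ is an open interval containing zero, because the lowest
eigenvalue of $-\Delta_{\Sp^{d-1}}+ta_j$ is concave in $t$. Fix a lattice
direction $\omega$. It is regular for the zero profile, since $L$ is an
isometry. By Lemma~\ref{lem:analytic}(2), it is regular for all $ta_j$ when
$t$ lies outside a set $S$ as described. Now argue as in the previous proof.
\end{proof}

\begin{question}\label{q:profile}
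Are the regular directions dense for every subcritical profile?
\end{question}

For continuous profiles, a positive answer would remove the axial assumption
from Theorem~\ref{thm:ac}. For a real-analytic profile, one regular direction
would be enough, by the proof of Corollary~\ref{cor:dense}.

At the Hardy threshold the form domain is larger than $H^1$. Below it, a
boundary condition has to be chosen at each singular point. In both cases
\eqref{eq:coercive} fails.

\begin{question}\label{q:super}
Does Theorem~\ref{thm:ac} hold at and below the Hardy threshold, for all
periodic local self-adjoint realizations?
\end{question}

\section{The inverse boundary value problem}
\label{sec:inverse}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We consider real
potentials
\be\label{eq:Vdomain}
 V=\sum_{j=1}^NW_{a_j}(\cdot-x_j)+U,\qquad U\in L^{d/2}(\Omega),
\ee
with distinct points $x_j\in\Omega$ and subcritical axial profiles $a_j$.
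Suppose that zero is not a Dirichlet eigenvalue. As in \eqref{eq:garding},
the form is coercive up to a compact term. So each
$g\in H^{1/2}(\partial\Omega)$ is the trace of a unique solution
$u\in H^1(\Omega)$ of $(-\Delta+V)u=0$. The Dirichlet-to-Neumann map is the
symmetric bilinear form
\[
 \mathcal N_V(g,v|_{\partial\Omega})=\int_\Omega\nabla u\cdot\nabla v+Vuv,
 \qquad v\in H^1(\Omega).
\]

\begin{theorem}\label{thm:calderon}
Let $V_1$ and $V_2$ be of the form \eqref{eq:Vdomain}, possibly with
different singular points and profiles. Suppose that zero is a Dirichlet
eigenvalue for neither. If $\mathcal N_{V_1}=\mathcal N_{V_2}$, then
$V_1=V_2$.
\end{theorem}

We follow the scheme of \cite{su}, and construct the exponentially growing
solutions on a torus as H\"ahner \cite{hahner} did.

\begin{proof}
By hypothesis and symmetry, any $H^1(\Omega)$ solutions of
$(-\Delta+V_l)u_l=0$, $l=1,2$, satisfy
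\be\label{eq:identity}
 \int_\Omega(V_1-V_2)u_1u_2=0 .
\ee
Let $\omega$ be such that both $\omega$ and $-\omega$ are regular for all
profiles involved. These directions are dense by Corollary~\ref{cor:dense}.
Choose an open cube $Q\supset\overline\Omega$ with an edge parallel to
$\omega$. Extend each $V_l$ by zero to $Q$, and then periodically.

Let $\xi\perp\omega$, and let $\eta$ be a unit vector orthogonal to both. For
large $\tau$ put
\[
 \alpha_1=\tfrac12\xi+\big(\tau^2-\tfrac14|\xi|^2\big)^{1/2}\eta,\qquad
 \alpha_2=\xi-\alpha_1,\qquad\omega_1=\omega,\qquad\omega_2=-\omega .
\]
Then $e^{(i\alpha_l-\tau\omega_l)\cdot x}$ is harmonic. Apply
Theorem~\ref{thm:torus} with the potential $V_l$, the direction $\omega_l$,
and
\[
 F_l(\varphi)=-\int_QV_le^{i\alpha_l\cdot x}\bar\varphi .
\]
We obtain $\psi_l$ such that
$u_l=e^{-\tau\omega_l\cdot x}(e^{i\alpha_l\cdot x}+\psi_l)$ solves
$(-\Delta+V_l)u_l=0$ in $\Omega$.

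The dual exponent $q'=2d/(d+2)$ is smaller than $d/2$, so
$V_l\in L^{q'}(Q)$. Split $V_l$ into a bounded part and a part which is small
in $L^{q'}$. By \eqref{eq:torusembed}, the norm of $F_l$ with respect to
$\|\cdot\|_\tau$ tends to zero as $\tau\to\infty$. Hence
$\|\psi_l\|_\tau\to0$.

Using \eqref{eq:torusembed} again, at the singular points of both potentials,
we get $\int_\Omega(|V_1|+|V_2|)|\psi_l|^2\to0$. Since the $V_l$ are
integrable, \eqref{eq:identity} and Cauchy--Schwarz give in the limit
\[
 \int_\Omega(V_1-V_2)e^{i\xi\cdot x}\,dx=0 .
\]
The vectors $\xi$ obtained in this way are dense in $\R^d$. The left side is
continuous in $\xi$, so $V_1=V_2$.
\end{proof}

\end{document}
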